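\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Neighborhoods of small codimension with many functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ample Normal Bundle, Meromorphic Functions, Formal Neighborhoods}

\begin{abstract}
We prove that a neighborhood of a projective manifold $Y$ with ample normal bundle carries as many independent meromorphic functions as its dimension, provided that $\dim Y$ is large compared to the codimension and that movable divisors on $Y$ are nef. This covers all $Y$ of Picard number one. The conclusion also holds for arbitrary $Y$ of large dimension when the normal bundle is a sum of line bundles. This answers, in these cases, a question of Falla Luza, Loray and Pereira.
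\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold, not necessarily compact, and let $Y\subset X$ be a compact connected submanifold of dimension $n\ge1$ and codimension $r\ge1$. Assume that the normal bundle $N$ is ample, so that $Y$ is projective. We study the field $\MM(X,Y)$ of germs of meromorphic functions along $Y$. By the work of Andreotti \cite{Andreotti} and Hartshorne \cite{Hartshorne}, its transcendence degree is at most $\dim X=n+r$ (see also \cite[Section 2]{FLP}).

When $n\le r$, nothing more can be said. Falla Luza and Loray \cite{FL} discovered neighborhoods of rational curves in surfaces with $\MM(X,Y)=\CC$. With Pereira \cite{FLP}, they then showed that, for every projective manifold $Y$ and every $r\ge n$, all transcendence degrees between $0$ and $n+r$ occur.

When $r=1$ and $n\ge2$, Rossi \cite{Rossi} proved that a neighborhood of $Y$ embeds in a projective manifold of the same dimension. This led to \cite[Question 1.1]{FLP}: is the transcendence degree maximal whenever $n>r$? For $r\ge2$, the classical results of Griffiths \cite{Griffiths} (see also Gieseker \cite{Gieseker}) need more positivity than ampleness, and \cite{FLP} treats the germs obtained as leaf spaces of foliations on projective spaces.

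Our purpose is to give a positive answer in every codimension, for $Y$ of large dimension, with no assumption on the embedding besides ampleness. A divisor is called \emph{movable} if the linear system of some multiple has no fixed component.

\begin{THM}\label{thm1}
For each $r\ge1$ there is an integer $n_0(r)$ with the following property. Let $Y$ be a projective manifold of dimension $n\ge n_0(r)$ on which every movable divisor is nef. Then, for every germ $(X,Y)$ of codimension $r$ with ample normal bundle, the field $\MM(X,Y)$ has transcendence degree $\dim X$.
\end{THM}

The condition on $Y$ holds for all manifolds of Picard number one, for abelian varieties and for rational homogeneous spaces. For instance, $\PP^n$ has neighborhoods with ample normal bundle and without functions in every codimension $r\ge n$, but it has none in codimension $r$ once $n\ge n_0(r)$.

Only a few movable divisors matter. Let $\pi:Y'\to Y$ be birational with $Y'$ smooth, let $P$ be a nef and big class on $Y'$, and let $F$ be a term of the Harder--Narasimhan filtration of $\pi^*N$ with respect to $P^{n-1}$. Since $N$ is ample, the divisor $\pi_*c_1(\pi^*N/F)$ is movable. We say that $N$ has \emph{nef Harder--Narasimhan determinants} if all these divisors are nef. Theorem \ref{thm1} is thus a special case of the next statement.

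\begin{THM}\label{thm2}
Let $(X,Y)$ be a germ of codimension $r$ with $\dim Y\ge n_0(r)$. Assume that $N$ is ample and has nef Harder--Narasimhan determinants. Then $\MM(X,Y)$ has transcendence degree $\dim X$. In particular this holds, for any such $Y$, if $N$ is a direct sum of ample line bundles.
\end{THM}

The proof also applies to formal meromorphic functions on an abstract smooth formal neighborhood $\widehat X$ of $Y$. It starts, as in \cite{Griffiths}, by extending line bundles and their sections order by order. We show in Section \ref{sec:ext} that every line bundle $M$ on $Y$ extends to $\widehat X$. Then
\begin{equation}\label{eq:morse}
h^0(\widehat X,M)\ \ge\ \sum_{k\ge0}\ (h^0-h^1)(Y,M\otimes S^kN^*),
\end{equation}
which is an algebraic analogue of the holomorphic Morse inequalities \cite{Demailly,MM}.

The difficulty is to find $M$ making the right-hand side positive. The slopes of $N$ may have very different sizes, and $N$ may be almost trivial along some divisors. We deal with the first problem in Section \ref{sec:pol}, by choosing a polarization that minimizes a suitable functional. We deal with the second one in Section \ref{sec:thin}: the offending divisors have a total degree that is exponentially small in $n$, so that they can be absorbed in $M$ at almost no cost. Sections are counted in Section \ref{sec:count}, and convergence is proved in Section \ref{sec:proof}.

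We do not settle the question of \cite{FLP} completely. Our $n_0(r)$ is far larger than $r+1$. Moreover, we could not remove the hypothesis on determinants, whose only role is to make the polarization of Section \ref{sec:pol} ample on $Y$.

\section{Extending line bundles}\label{sec:ext}

The obstructions to extending a line bundle from $Y$ to $\widehat X$ lie in the spaces $H^2(Y,S^kN^*)$, $k\ge1$. They vanish in large dimension by the following result.

\begin{prop}\label{prop:van}
Given $r$ and $z$, there is $n_1(r,z)$ such that
$$H^j(Y,S^kN^*\otimes M^{-1})=0\qquad(j<z,\ k\ge1)$$
for every projective manifold $Y$ of dimension $\ge n_1(r,z)$, every ample bundle $N$ of rank $r$ and every nef line bundle $M$ on $Y$.
\end{prop}

\subsection{Some definitions}
Varieties are irreducible and projective. Divisor classes are rational unless otherwise stated, and pull-backs are usually omitted. We write
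$$\alpha\le\beta\ \text{ if $\beta-\alpha$ is pseudoeffective},\qquad \alpha\preceq\beta\ \text{ if $\beta-\alpha$ is nef}.$$
A product of nef classes is monotone for $\le$ in each factor. We follow \cite{Laz} for twisted bundles $\mathcal E\langle\alpha\rangle$ and for the bundle $\PP(\mathcal E)$ of line quotients. If $\beta$ is semiample, a \emph{$\beta$-section} of codimension $k$ is the intersection of $k$ very general members of a fixed base point free multiple of $\beta$.

Let $A,B,C$ be nef classes on a variety of dimension $v$. We use the following facts.
\begin{itemize}
\item (Khovanskii--Teissier \cite[1.6]{Laz}.) The sequence $A^jB^{v-j}$ is log-concave and has no internal zeros.
\item (Siu \cite[2.2.15]{Laz}.) If $A^v>0$, then $B\le v\,(BA^{v-1}/A^v)\,A$.
\item (Reverse Khovanskii--Teissier inequality \cite{LX,JL}.)
\begin{equation}\label{eq:rkt}
(A^v)\,(B^jC^{v-j})\le\binom vj(B^jA^{v-j})\,(A^jC^{v-j}).
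\end{equation}
\item (Diskant \cite[Theorem F]{BFJ}.) If $A,B$ are big, $s=\sup\{t\,;\,tB\le A\}$, $a=(A^{v-1}B)^{1/(v-1)}$ and $b=(B^v)^{1/(v-1)}$, then $(a-sb)^v\le a^v-(A^v)\,b$.
\end{itemize}
By continuity, the first and third facts remain valid when the variety is replaced by a product of nef classes on a larger variety. We also use Bogomolov's inequality and the Mehta--Ramanathan restriction theorem \cite{HL}.

\subsection{Positivity on sections}

\begin{lemma}\label{lem:filt}
Let $\alpha$ be nef and $\beta$ semiample on a variety of dimension $d$. Let $Z$ be an irreducible $\beta$-section of codimension $k$. If $\rho>0$ and $\alpha-\rho\beta$ is not pseudoeffective on $Z$, then
$$\alpha^d\le\binom dk\rho^k\,\alpha^{d-k}\beta^k.$$
\end{lemma}

\begin{proof}
We may assume the variety smooth and $Z$ cut out by members of $|\beta|$. Filter the sections of $m\alpha$ by their order along $Z$. On $Z$, the class $m\alpha-s\beta$ has no section for $s\ge\rho m$. Hence $h^0(m\alpha)\le\sum_{s<\rho m}\binom{s+k-1}{s}h^0(Z,m\alpha)$, and we let $m\to\infty$.
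\end{proof}

\begin{lemma}\label{lem:curves}
Let $\beta$ be semiample and $y$ any class on a variety $W$ of dimension $k+z$, with $k\ge z$. There are countably many subvarieties $V\subset W$ such that:
\begin{enumerate}
\item in a $\beta$-section of codimension $k$, every curve $C$ with $\beta C>0>yC$ lies in one of them;
\item each $V$ has dimension $k+1+c$ with $0\le c<z$, and its image under the map defined by $\beta$ has dimension $>k$;
\item $y$ is not pseudoeffective on the $\beta$-section of $V$ of dimension $2c+1$, which is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the linear system. The tuples $(C,H_1,\dots,H_k)$, with $C\subset\bigcap H_i$ as in (1), form countably many irreducible families. We keep those dominating $\Pi^k$. For such a family, let $\mathcal X\subset W\times\Pi^k$ be the closure of the set of $(x,H_1,\dots,H_k)$ with $x\in C$, and let $V$ be its image in $W$. Then (1) and (2) hold.

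Denote by $\Pi_x$ the set of members through $x$. Since $\dim\mathcal X\ge k\dim\Pi+1$, the fiber $\mathcal X_x$ has codimension at most $c$ in $\Pi_x^k$ for $x\in V$. Such a subvariety dominates the product of some $k-c$ factors: at a smooth point, its conormal space projects injectively to at most $c$ coordinates, and we discard the factors carrying them. So the general section of $V$ of codimension $k-c$, which is irreducible by Bertini, is covered by curves of the family. This gives (3).
\end{proof}

\begin{lemma}\label{lem:kernel}
Given $r$ and $z$, the following holds when $\dim W$ is large enough. If $0\to\mathcal S\to N\to x\to0$ is an exact sequence of bundles on $W$, with $N$ ample of rank $r$ and $x$ of rank one, then $\mathcal S$ is ample on an $x$-section of dimension $z$.
\end{lemma}

Let us first see how this gives the proposition.

\begin{proof}[Proof of Proposition \ref{prop:van}]
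We use induction on $r$, the case $r=1$ being Kodaira's theorem. Cohomology injects under finite covers, so we may replace $Y$ by a smooth finite cover on which $N$ has a line quotient $x$. The kernel $\mathcal S$ is ample on an $x$-section $Z$ of dimension $\max(z,n_1(r-1,z))$. On $Z$, the bundle $S^kN^*\otimes M^{-1}$ is filtered by the $S^i\mathcal S^*\otimes x^{i-k}\otimes M^{-1}$. So it has no cohomology in degree $<z$, and the same holds after twisting by $x^{-s}$, $s\ge0$. The restriction sequences and Serre vanishing lift this from $Z$ to $Y$, one hypersurface at a time.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
After twisting $N$ by a small negative multiple of $x$, it is enough to prove that $\mathcal S$ is nef on the section. Suppose it is not. On $\PP(\mathcal S)$, with $y=\OO(1)$, the bundle $N$ has a rank two quotient
$$0\to y\to\mathcal Q\to x\to0,$$
and $\alpha=\det\mathcal Q=x+y$ is ample. Lemma \ref{lem:curves} gives $V\subset\PP(\mathcal S)$ such that $y$ is not pseudoeffective on its $x$-section of some dimension $d_0\le2(z+r)$. Replace $V$ by a resolution of its $x$-section of dimension $d$. We derive a contradiction for $d$ large in terms of $r$ and $z$; the symbol $o(1)$ refers to $d\to\infty$.

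{\bf The bundle $\mathcal Q$ is very unstable.} Let $h=\alpha+x+A$, where $A$ is ample and as small as we please. We divide all intersection numbers by $h^d$, and set $s_j=x^jh^{d-j}$. The class $h-2x=y+A$ is still not pseudoeffective in dimension $d_0$. Lemma \ref{lem:filt} gives $1\le\binom d{d_0}2^{d-d_0}s_{d-d_0}$, hence $s_1\ge\frac12-o(1)$ by log-concavity.

The numbers $\binom djx^j(h-x)^{d-j}$ form a probability distribution on $\{0,\dots,d\}$. Its variance is nonnegative, which yields $s_2\ge s_1^2-\frac1{d-1}$. Therefore
$$(c_1^2-4c_2)(\mathcal Q)\,h^{d-2}=(x-y)^2h^{d-2}\ge(3s_1-1)^2-o(1)>0.$$
By Bogomolov's inequality, $\mathcal Q$ is unstable. By the Hodge index theorem, the degrees of the destabilizing subsheaf and of its quotient differ by at least $3s_1-1-o(1)$. Their sum is at most $1-s_1$. So, after blowing up, $\mathcal Q$ has a line quotient $Q$ of degree
$$\mu=Qh^{d-1}\le1-2s_1+o(1)\le o(1).$$
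In particular $Q\ne x$, and the map $y\to Q$ is nonzero. It vanishes on a divisor $D\equiv Q-y$, on which $x$ and $Q$ are isomorphic. The class $Q$ is nef. It is also big, since it dominates both $y$ and a positive multiple of $x$.

{\bf The divisor $D$ is too small.} Set $u_j=Q^jx^{d-j}\le\mu^j$. We have
$$\tfrac12\le(2x+y)^d\le(2x+Q)^d\le3^d\max u_j.$$
Let $p=\lfloor d/4\rfloor$. The maximum is reached before $p$, and $u_d>0$. Log-concavity then gives $u_p>0$ and $u_{j+1}\le o(1)\,u_j$ for $j\ge p$.

On the $x$-section of dimension $p$, we pass from $mQ$ to $my$ by subtracting $D$ repeatedly. All intermediate classes are $\preceq m(Q+\alpha)$. So the volume of $y$ on this section is at least
$$u_p-p\,(Q+\alpha)^{p-1}D\,x^{d-p}.$$
Here we may replace $x^{d-p}$ by $Q^{d-p}$. Moreover $D\le Q+x$ and $\alpha\le Q+x$. Hence the volume is at least $u_p-p\,3^p\max_{j\ge d-p}u_j>0$. As $p\ge d_0$, this is a contradiction.
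\end{proof}

\section{Choosing a polarization}\label{sec:pol}

\subsection{Some notations}
A \emph{flag} consists of a birational morphism $\pi:Y'\to Y$, with $Y'$ smooth, and of subbundles $0=F_0\subsetneq\dots\subsetneq F_s=\pi^*N$. We set
$$N_i=F_i/F_{i-1},\qquad r_i=\rk N_i,\qquad Q_i=N/F_{i-1},\qquad q_i=c_1(Q_i),\qquad q_{s+1}=0.$$
Since $N$ is ample, the determinant of any nonzero quotient bundle of a pull-back of $N$ is semiample, and is $\succeq t\,c_1(N)$ for some $t>0$ depending only on $N$. The bundles
\begin{equation}\label{eq:nef}
F_i\langle q_{i+1}\rangle,\qquad N_i\langle q_{i+1}\rangle,\qquad N_i^*\langle q_i\rangle
\end{equation}
are nef, being quotients of exterior powers of $N$. If $R$ is a nonzero quotient bundle of a pull-back of $N_i$, we set
$$y(R)=c_1(R)+q_{i+1}.$$
This is the determinant of a quotient of $N$, and $R^*\langle y(R)\rangle$ is nef for the same reason.

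For each $\delta\in(0,1]$, we fix a rational number $\eps=\eps(\delta)\in(0,\delta/10)$ such that
\begin{equation}\label{eq:eps}
\Big(1-\frac{\delta^2}{10r}\Big)(1+\sqrt\eps)^2\,(2e/\eps)^\eps<1,
\end{equation}
and we set $\theta(\delta)=\eps^2/(300r)$.

\subsection{Balanced flags}

\begin{prop}\label{prop:flag}
There are a flag, positive rational numbers $b_i,\omega_i$, and numbers $\delta_i$ in a finite subset of $(0,1]$ depending only on $r$, with the following properties. Set
$$P=\sum_i\frac{\omega_i}{b_i}q_i,\qquad \ell_i=\sum_{l>i}\frac{\omega_l}{b_l}q_l,\qquad \eps_i=\eps(\delta_i),\qquad\theta_i=\theta(\delta_i).$$
\begin{enumerate}
\item $\omega_i\ge\delta_i$, so that $q_i\preceq(b_i/\delta_i)P$.
\item $y(R)P^{n-1}\ge\delta_ib_iP^n$ for every nonzero quotient bundle $R$ of $N_i$ on a birational model of $Y'$.
\item For $i<s$, we have $\ell_iP^{n-1}\le\theta_iP^n$ and $b_{i+1}\le\theta_i\omega_{i+1}b_i\le\theta_ib_i$, so that $q_{i+1}\preceq\theta_ib_i\ell_i\preceq\theta_ib_iP$.
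\end{enumerate}
\end{prop}

\begin{proof}
Set $\varphi_r=1$ and $K_r=0$. For $j=r-1,\dots,0$, choose successively positive rational numbers such that
\begin{gather*}
\delta^{(j)}\le\tfrac14\min_{l>j}\min\big(\varphi_l,\,e^{-(K_l+1)/\varphi_l}\big),\qquad
\varphi_j\le\min\big(\tfrac12\varphi_{j+1},\,\tfrac14\theta(\delta^{(j)})\big),\\
e^{1-K_j}\le\tfrac14\theta(\delta^{(j)})\,\varphi_j.
\end{gather*}
Given a flag, let $a_i$ be the sum of the $\varphi_j$ for $\rk Q_{i+1}<j\le\rk Q_i$. Set $a=\sum a_i\in[1,2]$ and $\omega_i=a_i/a$. For a real nef and big class $P$ on $Y'$, put $b_i=q_iP^{n-1}/P^n$ and
$$\Phi=\sum_ia_i\log b_i+\frac an\log P^n+\sum_iK_{\rk Q_i}.$$
Since $q_i\succeq t\,c_1(N)$, log-concavity shows that $\Phi$ is bounded below over all flags and all $P$. We choose a flag and a class $P$ for which $\Phi<\inf\Phi+1$.

We may assume that $P$ equals $P_b=\sum\omega_iq_i/b_i$. Indeed $P_bP^{n-1}=P^n$, so $P_b^n\le P^n$. The first two terms of $\Phi$ are therefore at least
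$$\Psi(b)=\sum a_i\log b_i+\frac an\log P_b^n.$$
As the $q_i$ are big, the scale invariant function $\Psi$ attains its minimum on $\mathbb R_{>0}^s$. At that point, differentiation gives $b_i=q_iP_b^{n-1}/P_b^n$, and we replace $P$ by this $P_b$.

Now fix $i$, and let $j=\rk Q_{i+1}$ and $\delta_i=\delta^{(j)}$. We have $\omega_i\ge\delta_i$, and $\ell_iP^{n-1}\le2\varphi_jP^n\le\frac12\theta_iP^n$. A proper quotient $R$ of $N_i$ gives a new quotient of $N$, of some rank $l>j$. Inserting it in the flag cannot lower $\Phi$ by more than $1$, so
$$y(R)P^{n-1}\ge e^{-(K_l+1)/\varphi_l}\,b_iP^n\ge2\delta_ib_iP^n.$$
The last bound is clear for $R=N_i$. Deleting $Q_{i+1}$ cannot lower $\Phi$ by more than $1$ either. Since $a_{i+1}\le1$, this gives $b_{i+1}\le e^{1-K_j}b_i\le\frac12\theta_i\omega_{i+1}b_i$. All classes involved are nef, so the spare factors $2$ allow us to perturb the $b_i$ to rational numbers.
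\end{proof}

We fix these data from now on. By (2) and (3), the quotients of $F_i$ have slope $>\theta_ib_iP^n$ with respect to $P^{n-1}$, while the subsheaves of the nef bundle $Q_{i+1}$ have degree $\le\theta_ib_iP^n$. So $F_i$ is a term of the Harder--Narasimhan filtration. Since $q_1$ is ample on $Y$, the hypothesis of Theorem \ref{thm2} implies that
$$L=\pi_*P\quad\text{is ample.}$$
We have $\pi^*L=P+E$, with $E$ effective and $\pi$-exceptional. Rescaling the $b_i$, we may assume that $P$ is integral and $L$ is very ample.

\section{Divisors where $N$ is too small}\label{sec:thin}

Let $w\ge3$ be an integer, to be chosen later in terms of $r$. Let $T'\supset S'$ be $L$-sections of $Y'$ of dimensions $w$ and $2$, cut out by members of $|L|$. Let $\kappa>0$, depending only on $r$, be a lower bound for the numbers $\eps_i/(4r+4)$. Our aim in this section is the following.

\begin{prop}\label{prop:corr}
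If $n$ is large in terms of $r$ and $w$, there is an effective $\QQ$-divisor $G_0$ on $Y$ such that $G=\pi^*G_0+n^2E$ has the following properties. First, $G+nE\le\frac2nL$ on $T'$. Second, every curve $C\subset S'$ is of one of two types:
\begin{itemize}
\item[(I)] $C$ is not contracted by $\pi$, we have $(G+nE)C\le\frac2nLC$, and each $N_i\langle-\kappa b_iL\rangle$ is nef on $C$;
\item[(II)] $GC\le-n^2(L+P)C$.
\end{itemize}
\end{prop}

We call a quantity \emph{negligible} if it is at most $e^{-\gamma n}$ for $n$ large, where $\gamma>0$ and the bound on $n$ depend only on $r$.

\subsection{Thin divisors}
Let $H$ be either $P$ or $\frac12(P+L)$. Then $H$ is nef, $P\le H$ and $P\preceq2H$. We assume that $H^n\le(1+\frac1n)P^n$. This is trivial for the first choice, and will be checked in Lemma \ref{lem:LP} for the second one.

Let $V$ be $Y'$ or a prime divisor on $Y'$, and let $v=\dim V$. We say that $V$ is \emph{thin} if there are an index $i$, an integer $0\le j\le\eps_in$, and a generically finite cover of $V$ carrying a nonzero quotient bundle $R$ of $N_i$ and nef classes $u$ and $A\preceq2H$, such that
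$$u^jA^{v-j}>0\qquad\text{and}\qquad y(R)\,u^jA^{v-j-1}\le\eps_ib_i\,u^jA^{v-j}.$$

\begin{lemma}\label{lem:thin}
For $n$ large, $Y'$ is not thin. If $D\le H$ is an effective $\QQ$-divisor whose components are thin or $\pi$-exceptional, then $DH^{n-1}/H^n$ is negligible.
\end{lemma}

\begin{proof}
We may ignore the $V$ with $H^vV=0$. We treat each index $i$ separately and drop it from $b_i,\delta_i,\eps_i,\theta_i$. For nef classes $u$ and $\alpha\succeq H$, inequality \eqref{eq:rkt} gives
\begin{equation}\label{eq:transfer}
\frac{\alpha^v}{H^v}\ \ge\ \binom vj^{-1}\frac{\alpha^{v-j}u^j}{H^{v-j}u^j}.
\end{equation}
In each case we find a class $\alpha$ whose top power is exponentially larger on $V$ than on $Y'$.

{\bf Assume first that $V$ is thin.} Set $\lambda=2b/\delta$ and $p=r_i-1$. The bundle $\mathcal G=N_i^*\langle\lambda H\rangle$ is nef. On $\PP(\mathcal G)$, let $\alpha=H+\lambda^{-1}\OO(1)$. The cycle $\Omega=(\lambda\alpha)^p$ has degree one on the fibers.

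By Proposition \ref{prop:flag}, all quotients of $N_i$ have slope $>(\delta b/2r)H^n$ with respect to $H^{n-1}$. This persists if we add to $H$ a small ample class. By Mehta--Ramanathan, $\alpha-(2-\delta^2/5r)H$ is then not pseudoeffective over a general complete intersection curve of large degree. Moreover $\Omega\,\alpha H^{n-1}\le2rH^n$. We apply Lemma \ref{lem:filt} with $k=n-1$ and let the ample class tend to zero. This gives
\begin{equation}\label{eq:upper}
\Omega\,\alpha^n\le2r\binom{n+p}{p+1}2^n\Big(1-\frac{\delta^2}{10r}\Big)^nH^n.
\end{equation}

Over the cover of $V$, set $y=y(R)/\lambda$. The bundle $N_i^*\langle y(R)\rangle$ contains the nef bundle $R^*\langle y(R)\rangle$, hence $\alpha+y\ge2H$. We compute on the cycle $\Omega u^j$, of dimension $d=v-j$. Log-concavity gives $y^lA^{d-l}\le(\eps/2)^lA^d$. By \eqref{eq:rkt} and $A\preceq2\alpha$, we get $y^l\alpha^{d-l}\le\binom dl\eps^l\alpha^d$. Therefore
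$$(2H)^d\le(\alpha+y)^d\le\alpha^d\sum_l\binom dl^2\eps^l\le(1+\sqrt\eps)^{2n}\alpha^d.$$
Now \eqref{eq:transfer} yields
$$\Omega\,\alpha^vV\ \ge\ 2^v\,(1+\sqrt\eps)^{-2n}\,(2e/\eps)^{-\eps n}\,H^vV.$$
For $V=Y'$, this contradicts \eqref{eq:upper} and \eqref{eq:eps}. For divisors, we sum over the components and use $\Omega\,\alpha^{n-1}D\le\Omega\,\alpha^n$.

{\bf Now assume that $V$ is exceptional.} Resolve $V$, and let $V\to\Sigma$ be the Stein factorization of its map to $Y$. The class $H$ is big on the general fiber. So the fiber has dimension $f$ with $1\le f\le r^2$, and the flag is not constant on it. Let $i$ be the first index such that $F_i$ is not constant. Write $H=\beta+\ell$, where $\ell$ is $\ell_i$ or $\ell_i/2$ according to the choice of $H$. The class $\beta$ is nef.

We work on the main component of $V\times_\Sigma V$, where primes refer to the second factor. There $\beta'=\beta$ and $Q_i'=Q_i$, and the map $N_i\to Q'_{i+1}$ is nonzero. After blowing up, its image $R$ is a bundle. As $Q'_{i+1}$ is nef, we have $c_1(R)\le q'_{i+1}$, hence
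$$y(R)\le q_{i+1}+q'_{i+1}\preceq2\theta b\,(\ell+\ell').$$
An $\ell'$-section of codimension $f$ is a generically finite cover of $V$. Set $u=\ell'$ and $g_t=H^{v-t}u^{t+f}$.

Expand $(\beta+\ell+\ell')^{v+f}$ and pick a largest term. Its exponent of $\ell'$ is $j+f$ for some $j\ge0$. By symmetry, we may assume that its exponent of $\ell$ is at least $j+f$. There are fewer than $2n$ terms with a given exponent of $\ell'$.

If $j\le\eps n/2$, this implies $g_{\lfloor\eps n\rfloor}\le2n\,g_j$. So some $t\le\eps n$ satisfies $g_t>0$ and $g_{t+1}\le2g_t$. Then $y(R)H^{v-t-1}u^{t+f}\le6\theta b\,g_t$, and $V$ is thin.

If $j>\eps n/2$, let $\alpha=H+(20/\eps)\ell$. Then $\alpha^{v-j}u^{j+f}\ge(20/\eps)^jg_j/2n$. Since $\binom vj\le(2e/\eps)^j$, inequality \eqref{eq:transfer} gives
$$\alpha^vV\ge2^{\eps n/2}\,H^vV/2n.$$
On $Y'$, however, we have $\ell H^{n-1}\le H^n-\beta P^{n-1}\le2\theta H^n$. So, by log-concavity,
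$$\alpha^{n-1}D\le\alpha^n\le(1+40\theta/\eps)^nH^n\le2^{\eps n/4}H^n.$$
We conclude by summing over the components.
\end{proof}

\begin{lemma}\label{lem:LP}
The number $L^n/P^n-1$ is negligible.
\end{lemma}

\begin{proof}
Let $\zeta=EP^{n-1}/P^n$. By Siu's inequality, $E\le L\le n(1+\zeta)P$. Lemma \ref{lem:thin} with $H=P$ shows that $\zeta/(n+n\zeta)$ is negligible, hence so is $\zeta$. Finally $L^n\le(1+\zeta)^nP^n$ by log-concavity.
\end{proof}

\subsection{The correcting divisor}
From now on $H=\frac12(P+L)$. For divisors on $Y$, we set
$$\deg D=DL^{n-1}/L^n,\qquad\langle D,D'\rangle=DD'L^{n-2}/L^n.$$
A prime divisor $V\subset Y$, with strict transform $\widetilde V$, is called \emph{bad} if $\widetilde V$ is thin or if $E\widetilde VL^{n-2}>n^{-4}\,VL^{n-1}$. We write $D_{\rm bad}$ for the part of $D$ supported on bad divisors.

\begin{lemma}\label{lem:layers}
Let $D$ be an effective $\QQ$-divisor on $Y$ and let $\lambda\ge0$. Assume that $\langle D,V\rangle\ge-\lambda\deg V$ for all components $V$ of $D$.
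\begin{enumerate}
\item If $d\ge2$ and $d\,t(1+t\lambda)^{d-1}\deg D<1$, then $tD\le L$ on the $L$-section of $Y$ of dimension $d$.
\item If $\lambda=0$ and $D\ne0$, then $\deg D_{\rm bad}/\deg D$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pass from $mL$ to $m(L-tD)$ by subtracting one prime divisor at a time, staying at bounded distance from the segment. On a curve section of $V$, each intermediate class has degree at most that of $m(1+t\lambda)L$, up to a constant. Filtering by the order along this curve, we see that subtracting $V$ loses at most
$$(m+mt\lambda)^{d-1}\,VL^{n-1}/(d-1)!+O(m^{d-2})$$
sections. So $L-tD$ has positive volume.

(2) By (1) we have $D\le n(\deg D)L$. After rescaling $D$ and adding an effective divisor, it is thus enough to show that $\deg D_{\rm bad}$ is negligible when $D\equiv2L$. Write $\pi^*D=\widetilde D+D_{\rm exc}\le4H$. For each component $V$, set
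$$\operatorname{def}(V)=VL^{n-1}-\widetilde VH^{n-1}\ \ge\ \tfrac12E\widetilde VL^{n-2}\ \ge\ 0.$$
The sum of these numbers, with multiplicities, is $2L^n-2LH^{n-1}+D_{\rm exc}H^{n-1}$. Divided by $L^n$, it is negligible by Lemmas \ref{lem:thin} and \ref{lem:LP}. This takes care of the second kind of bad divisors. For thin ones, we write $VL^{n-1}=\widetilde VH^{n-1}+\operatorname{def}(V)$ and apply Lemma \ref{lem:thin} again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corr}]
\textbf{Step 1: construction.} Set $\phi(V)=-n^3\deg V$ if $V$ is bad, and $\phi(V)=\frac1n\deg V$ otherwise. Extend $\phi$ linearly. We look for $G_0$ effective with
\begin{equation}\label{eq:LP}
\langle G_0,V\rangle\le\phi(V)
\end{equation}
for all prime divisors $V$. The argument is modeled on Bauer's construction of the Zariski decomposition \cite{Bauer}.

First restrict both the support of $G_0$ and the conditions to a finite set of divisors. If there were no solution, Farkas' lemma would give an effective $D$ with $\phi(D)<0$ and $\langle D,V\rangle\ge0$ for all its components. This contradicts Lemma \ref{lem:layers}(2).

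Since $\langle V,V'\rangle\ge0$ for $V\ne V'$, the minimum of two solutions is a solution. So there is a least one, and it satisfies equality in \eqref{eq:LP} on its support. This support is negative definite. Otherwise, by Perron--Frobenius, it would carry an effective $D\neq0$ with all $\langle D,V\rangle\ge0$, and we could subtract a small multiple of $D$. In particular the solution is rational, and the number of its components is at most the Picard number. Least solutions increase with the finite set and are determined by their support. So they stabilize to a divisor $G_0$ satisfying \eqref{eq:LP} for all $V$.

\textbf{Step 2: size.} We have $\phi(G_0)=\langle G_0,G_0\rangle\le0$, which gives $\deg G_0\le(1+n^4)\deg(G_0)_{\rm bad}$. On the other hand, Lemma \ref{lem:layers}(2) applies to $G_0+n^3L$. Hence $\deg G_0$ is negligible. By Lemma \ref{lem:layers}(1), we get $G_0\le\frac1nL$ on $T'$.

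Since $P^n\le P^jL^{n-j}\le L^n$ for all $j$, Lemma \ref{lem:LP} and Diskant's inequality give $E\le n^{-4}L$ on $T'$. Thus $G+nE\le\frac2nL$ on $T'$.

\textbf{Step 3: curves.} A curve $C\subset S'$ contracted by $\pi$ has $LC=0$ and $GC=-n^2PC$, so it is of type (II). For other curves we have $0\le EC\le LC$. By \eqref{eq:LP}, the curves $\widetilde V\cap S'$ with $V$ bad are also of type (II). Let $C$ be a non contracted curve which is not of type (I). We show that it is of this form, using Lemma \ref{lem:curves} with $\beta=L$ and $k=n-2$.

Suppose that $\frac2nL-G-nE$ is negative on $C$. This class is pseudoeffective on $L$-sections of dimension $3$, by Step 2. So the lemma gives a divisor $V$ with $C=\widetilde V\cap S'$. If $V$ were not bad, \eqref{eq:LP} would give $(G+nE)C\le\frac2nLC$.

Suppose now that $N_i\langle-\kappa b_iL\rangle$ is not nef on $C$. Let $R$ be the tautological quotient on $\PP(N_i)$, and set $y=y(R)$ and $\rho=\eps_ib_i/(2r+2)$. As $q_{i+1}C\le\theta_ib_iLC$, the class $y-\rho L$ is negative on some curve over $C$. This curve lies in a variety $W$ such that $y-\rho L$ is not pseudoeffective on its $L$-section of some dimension $d\le2r+1$. The image $V$ of $W$ in $Y'$ is $Y'$ or a non exceptional divisor. On the $L$-section of $W$ of dimension $d+1$, Lemma \ref{lem:filt} gives
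$$y^{d+1}\le(d+1)\rho\,y^dL\le\eps_ib_i\,y^dL.$$
Let $f=\dim W-\dim V\le d$. The class $y$ is big on $W$, and a $y$-section of codimension $f$ is a generically finite cover of $V$. Taking $u=y$, $A=L$ and $j=d-f$, we see that $V$ is thin. By Lemma \ref{lem:thin} it is a divisor, and it contains $C$.
\end{proof}

\section{Counting sections}\label{sec:count}

By Proposition \ref{prop:van}, a multiple of $nL+G_0$ extends to a line bundle on $\widehat X$. Taking its powers, we get line bundles $M_m$ extending $m(nL+G_0)$, for all sufficiently divisible $m$.

\begin{prop}\label{prop:count}
If $n$ is large in terms of $r$, there is $c>0$ such that $h^0(\widehat X,M_m)\ge c\,m^{n+r}$ for all large and divisible $m$.
\end{prop}

\subsection{Reduction to $T'$}
The function $\chi_1=h^0-h^1$ is superadditive in exact sequences. This gives \eqref{eq:morse}, whose terms vanish for large $k$. It also allows us to restrict to $\pi(T')$, one hypersurface at a time. Pulling back to $T'$ and twisting by $mn^2E$ then preserves $h^0$ and can only increase $h^1$. Setting
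$$\LL_\sigma=\OO_{Y'}(m(\sigma L+G)),\qquad\sigma\in\tfrac1m\mathbb Z,\quad\sigma\le n,$$
we obtain
\begin{equation}\label{eq:sum}
h^0(\widehat X,M_m)\ \ge\ \sum_{k,j\ge0}\binom{j+n-w-1}{j}\,\chi_1\big(T',S^kN^*\otimes\LL_{n-j/m}\big).
\end{equation}

Let $U=2n/\kappa$. We break $S^kN^*=S^kF_s^*$ into \emph{pieces} of the form
$$\WW=S^{k_i}F_i^*\otimes\bigotimes_{l>i}S^{k_l}N_l^*,\qquad\text{and set}\quad\tau_l=\frac{k_lb_l}m,\quad|\tau|=\sum_{l\ge i}\tau_l.$$
The rule is that, as long as $i>1$ and $\tau_i<U$, we filter the first factor by means of $F_{i-1}\subset F_i$. A final piece is \emph{remote} if $\tau_i\ge U$, and \emph{near} otherwise. Near pieces have $i=1$ and all $\tau_l<U$. Each of them occurs once, and all tuples with $|\tau|\le1$ occur. In every piece, $k_lb_{l+1}<Um$ for $i\le l<s$.

Let $\Lambda$, depending only on $r$, be an upper bound for the $1/\delta_i$. Thus $q_i\preceq\Lambda b_iP$.

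\begin{lemma}\label{lem:KV}
Let $n$ be large, and then $m$ large. For every piece $\WW$, the groups $H^0$ and $H^1$ of $\WW\otimes\LL_\sigma$ vanish
\begin{enumerate}
\item on $S'$, if $\sigma\le\min(n,\kappa|\tau|-1)$;
\item on every $L$-section of $Y'$ of dimension $\ge2$, if $\sigma\ll0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work on the fiber product of $\PP(F_i)$ and the $\PP(N_l)$, $l>i$, with tautological classes $\eta_l$. Let $k_l'$ be $k_l$ plus the rank of the corresponding bundle. By Serre duality and Kawamata--Viehweg vanishing, it is enough to show that
$$\Xi=\sum k'_l\eta_l-q_1-m(\sigma L+G)$$
is nef and big. As $\Xi$ is relatively ample, it suffices that $\Xi-\frac m2L$ be nef.

By \eqref{eq:nef}, the classes $\eta_l+q_{l+1}$ are nef. Hence
$$\sum k'_l\eta_l-q_1\succeq-(r\Lambda U+1)\,mP\succeq-n^2mP.$$
This proves (2), since $-G=n^2P-n^2L-G_0$. In (1), it settles the curves lying over a curve of type (II). Over a curve of type (I), the degree of $\Xi$ is at least that of $m(\kappa|\tau|-\sigma-\frac2n)L-\Lambda b_1L$, which is enough.
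\end{proof}

Part (2) allows us to restrict from $T'$ to $S'$:
\begin{equation}\label{eq:TS}
h^1(T',\WW\otimes\LL_\sigma)\le\sum_{j\ge0}\binom{j+w-3}{j}\,h^1(S',\WW\otimes\LL_{\sigma-j/m}).
\end{equation}
So $h^1(T',\WW\otimes\LL_\sigma)=0$ for $\sigma\le\kappa|\tau|-1$. In particular, remote pieces contribute nonnegatively to \eqref{eq:sum}.

\subsection{Near pieces}

\begin{lemma}\label{lem:near}
Let $\WW$ be a near piece and $\FF=\WW\otimes\LL_\sigma$. Set $\hat h^j=h^j(T',\FF)/(m^wL^n\rk\WW)$. The following estimates hold, up to errors tending uniformly to $0$ as $m\to\infty$.
\begin{enumerate}
\item If $\kappa|\tau|-1\le\sigma\le\Lambda|\tau|+1$, then
$$\hat h^1\le(\Lambda|\tau|+2)^2\,\frac{(\sigma-\kappa|\tau|+1)^{w-2}}{(w-2)!}.$$
\item If $\Lambda|\tau|+1\le\sigma\le n$, then
$$\hat h^0\ge\frac{(\sigma-\Lambda|\tau|)^w}{2\,w!}\qquad\text{and}\qquad\hat h^1\le\frac7n(\sigma+1)^{w-1}.$$
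\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu=\lceil\Lambda|\tau|m\rceil$. By \eqref{eq:nef}, Kodaira vanishing and Castelnuovo--Mumford regularity, there is an ample $A_0$, independent of $m$ and $\WW$, such that $\WW(\nu P+A_0)$ is globally generated. We may also assume that its twists by nef line bundles have no higher cohomology on $T'$ and $S'$. In particular, on each $L$-section, $\FF$ contains the sum of $\rk\WW$ copies of $\LL_\sigma(-\nu P-A_0)$ as a subsheaf of full rank. Since $P^wL^{n-w}\ge\frac12L^n$, this gives the bound on $\hat h^0$.

(1) Let $C\in|L|$ be a general curve on $S'$; it does not meet $E$. For $\sigma'\ge-1$, the same inclusion gives
$$h^1(C,\WW\otimes\LL_{\sigma'})\le\big((\Lambda|\tau|+1)\,mL^n+O(1)\big)\rk\WW.$$
Subtracting $C$ at most $(\Lambda|\tau|+2)m+1$ times, we reach the range of Lemma \ref{lem:KV}(1). This bounds $h^1$ on $S'$, and we conclude by \eqref{eq:TS}.

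(2) Choose an ample $\QQ$-divisor $A$ on $Y'$ with $AL^{n-1}\le L^n/n$. By Proposition \ref{prop:corr}, there is an effective divisor $D_0\sim_\QQ\frac2nL+A-G-nE$ on $T'$. We take $S'$ general with respect to it. Set
$$D=m(D_0+(n-\sigma)E)\sim m(\tfrac2nL+A-G-\sigma E).$$
Checking both types of curves, we see that $D$ is nef on $S'$. The bundle
$$\FF(D)=\WW\big(m(\sigma P+\tfrac2nL+A)\big)$$
has no higher cohomology on $T'$ and $S'$ for $m$ large. Therefore
$$h^1(T',\FF)\le h^0(D,\FF(D))\le\sum_{j\ge0}\binom{j+w-3}{j}\,h^0\big(D\cap S',\FF(D-jL)\big).$$
The second inequality comes from successive restrictions, which terminate by Lemma \ref{lem:KV}(2).

For $j\ge(\sigma+1)m$, the last $h^0$ vanishes. Indeed $H^1(S',\FF(-jL))=0$ by Lemma \ref{lem:KV}(1), and $\FF(D-jL)$ is negative on $C$, which is of type (I).

For smaller $j$, it is at most $h^0(D\cap S',\FF(D))$. We have $H^2(S',\FF)=0$, since $\LL_\sigma(-\nu P-A_0)$ has large degree on $C$. So this number is an Euler characteristic, equal to
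$$D\,c_1(\FF(D))-\tfrac12D(D+K_{S'})\rk\WW.$$
Now $D^2\ge0$ and $D\le m(\frac2nL+A)$ on $S'$, while $c_1(\WW)/\rk\WW\preceq\Lambda|\tau|mP$ by \eqref{eq:nef}. The expression is therefore at most $\big(\frac7n(\sigma+1)m^2L^n+O(m)\big)\rk\WW$. Summing over $j$ gives the bound on $\hat h^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Insert these estimates in \eqref{eq:sum} and let $m\to\infty$. We obtain Riemann sums on a bounded domain. Up to positive constants and powers of $m$, the rank of $\WW$ gives the measure $d\mu=\prod\tau_i^{r_i-1}d\tau_i$ on $\mathbb R_{\ge0}^s$, and the binomial coefficient gives the weight $p_n(\sigma)=(1-\sigma/n)_+^{n-w-1}$. Hence $\liminf m^{-n-r}h^0(\widehat X,M_m)$ is at least a positive multiple of $J_0-J_1-J_2$, where
\begin{align*}
J_0&=\int_{|\tau|\le1}\int_{\Lambda+1}^\infty\frac{(\sigma-\Lambda)^w}{2\,w!}\,p_n\,d\sigma\,d\mu,\\
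J_1&=\int\int_{\kappa|\tau|-1}^{\Lambda|\tau|+1}(\Lambda|\tau|+2)^2\,\frac{(\sigma-\kappa|\tau|+1)^{w-2}}{(w-2)!}\,p_n\,d\sigma\,d\mu,\\
J_2&=\frac7n\int\int_{\Lambda|\tau|+1}^\infty(\sigma+1)^{w-1}p_n\,d\sigma\,d\mu.
\end{align*}
These integrals depend only on $n$, $w$, $r$ and the ranks $r_i$.

Let $n\to\infty$ with $w$ fixed. Then $p_n\to e^{-\sigma}$, and $p_n\le e^{1-\sigma/2}$ for $\sigma\ge-1$. So $J_2\to0$, and $\lim J_0$ is bounded below by a positive constant independent of $w$. Moreover
$$\lim J_1\le\int(\Lambda|\tau|+2)^2e^{1-\kappa|\tau|}\Big(\int_0^{\Lambda|\tau|+2}\frac{x^{w-2}e^{-x}}{(w-2)!}\,dx\Big)d\mu.$$
The inner integral is at most $1$ and tends to $0$ as $w\to\infty$. By dominated convergence, we can fix $w$, in terms of $r$, so that $\lim J_1<\lim J_0$. Then $J_0-J_1-J_2>0$ for $n$ large.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:proof}

Take $n_0(r)$ so large that all previous statements apply. The initial forms along $Y$ of the sections of the $M_m$ span a subalgebra of
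$$\bigoplus_{m,k}H^0(Y,M_m\otimes S^kN^*).$$
By ampleness of $N$, only terms with $k=O(m)$ occur. So this subalgebra is a graded linear series on $\PP(N^*\oplus\OO)$. The growth order of such a series is the dimension of the image of its Kodaira maps \cite{KK}. By Proposition \ref{prop:count}, we thus find $n+r+1$ algebraically independent initial forms. The corresponding sections are algebraically independent as well. Hence quotients of sections of equal degree provide $n+r$ independent formal meromorphic functions.

It remains to see that they converge, a point also raised in \cite[Section 2]{FLP}. We use the maximum principle, in the spirit of Commichau and Grauert \cite{CG}.

\begin{lemma}\label{lem:conv}
Let $C$ be a smooth compact curve with ample normal bundle $\mathcal N$ in a complex manifold. Let $f$ be a formal meromorphic function along $C$, whose local denominators do not vanish identically on $C$. Then $f$ converges.
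\end{lemma}

Let us first finish the proof of the theorem. Let $\widetilde X$ be the blow-up of $X$ along $Y$, with exceptional divisor $D$ and normal bundle $\xi=\OO_D(D)$. Let $f$ be a formal meromorphic function along $Y$. Replacing $f$ by $1/f$ if necessary, we may assume that its denominators on $\widetilde X$ do not vanish identically on $D$.

Since $N$ is ample, $-\xi$ is not pseudoeffective. By \cite{BDPP}, there are a smooth birational model $D'\to D$ and very ample divisors on $D'$ whose complete intersection curves $C$ satisfy $\xi C>0$. Take $C$ general among those passing through a given point of $D'$, and embed it in $\widetilde X\times\PP^3$ by means of an embedding in $\PP^3$. Its normal bundle has a filtration whose quotients are generically generated by the ample bundles $T_{\PP^3}$, $N_{C/D'}$ and $\xi$. So it has no quotient of nonpositive degree, and it is ample. By Lemma \ref{lem:conv}, $f$ converges at every point of $D$. It is therefore meromorphic near $D$, hence near $Y$. This proves Theorem \ref{thm2}.

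\begin{proof}[Proof of Lemma \ref{lem:conv}]
Choose finitely many discs $U_i'\Subset U_i''\Subset U_i$, with the $U_i'$ covering $C$, and charts $(x,z)$ over them in which $C=\{z=0\}$. By Weierstrass division, we may write in each chart
$$f=g+p/t.$$
Here $g$ is a series in $z$ with coefficients holomorphic near $\overline{U_i}$, and $t\in\CC[[z]][x]$ is a Weierstrass polynomial, possibly equal to $1$. The polynomial $p\in\CC[[z]][x]$ has smaller degree, and its resultant with $t$ has finite order, at most $\nu$ say. If $t\ne1$, we arrange that the point $x=0$ lies in no other closed disc.

The bundle $\mathcal N$ has a Griffiths positive metric \cite{Umemura}. By the maximum principle, there is $\vartheta<1$ such that every holomorphic section $a$ of $S^l\mathcal N^*$ on $U_i$ satisfies
\begin{equation}\label{eq:max}
\sup_{U_i''}|a|\le\vartheta^l\sup_{U_i}|a|,
\end{equation}
where $|a|$ is the supremum on the unit ball of $\mathcal N$. Fix $\eta>1$ with $\vartheta\eta^2<1$.

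Let $A_k$ be the largest norm, on the $U_i''$, of the parts of degree $k$ in $z$ of $g$, $p$ and $t$. We prove by induction that, for $\rho$ small enough,
$$A_k\le\rho^{\nu+1-k}\qquad(k\ge\nu+2).$$
This holds for any bounded range of $k$, so we may take $k$ large. Below, $K$ denotes constants independent of $k$ and $\rho$.

Let $f_i^k$ be obtained in chart $i$ by truncating $g,p,t$ to degrees $<k$. We claim that on $U_i\cap U_j'$, for $i\ne j$, the terms of degree $l\in[k,k+\nu]$ of $f_j^k-f_i^k$ in chart $i$ are bounded by
$$B=K\eta^{2k}\rho^{\nu+2-k}.$$
Indeed, $f_j^k$ is the sum of the fixed function $f_j^{\nu+2}$, of a part linear in the remaining terms, and of a remainder which is $O(\rho^{2\nu+2})$ for $|z|\le\rho/\eta$. We apply Cauchy's estimates on a fixed small radius to the first two parts, and on the radius $\rho/\eta^2$ to the third. The same argument works for $f_i^k$, in which $g$ contributes nothing in degree $\ge k$.

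Let $e_{i,l}$ be the part of degree $l$ of $f-f_i^k$ in chart $i$. For $k\le l\le k+\nu$, it has a pole at $x=0$ of order at most some $d$ independent of $k$ (we take $d=0$ if $t=1$). On $U_i\cap U_j'$, it differs from $e_{j,l}$ by at most $B$, plus $k^K$ times the norms of the $x^de_{j,l'}$ on $U_j''$ for $k\le l'<l$. By \eqref{eq:max} and induction on $l$, we get
$$\sup_{U_i''}|x^de_{i,l}|\le k^K\vartheta^kB\qquad(k\le l\le k+\nu).$$

The regular part of $e_{i,k}$ is the part of degree $k$ of $g$. The polar part of $f-f_i^k$ is
$$\frac{t\,\Delta p-p\,\Delta t}{t\,(t-\Delta t)},$$
where $\Delta p,\Delta t$ are the discarded terms. By Cramer's rule for the Sylvester matrix, its terms of degree $\le k+\nu$ determine linearly the product of the initial form of the resultant with the parts of degree $k$ of $p$ and $t$. Division by a fixed homogeneous polynomial costs a factor $k^K$. Hence
$$A_k\le k^K(\vartheta\eta^2)^k\rho^{\nu+2-k},$$
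which is at most $\rho^{\nu+1-k}$ for $\rho$ small. So $g$, $p$ and $t$ converge.
\end{proof}

\end{document}
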